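\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{{\cal E}}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{Static monopoles in the Lorentz-violating SO(3) model:
existence, asymptotic fields and mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the SO(3) Yang-Mills-Higgs model with a Chern-Simons-type term built from a
constant four-vector $c^\mu$. We prove that smooth, static, finite-energy monopoles exist if
and only if $c^0=0$. This holds for any size of $\vec c$ and any Higgs self-coupling. Their
magnetic field is not asymptotically radial: the flux escapes through a layer of thickness
$\sqrt{r/|\vec c\,|}$ around the plane orthogonal to $\vec c$, where the field decays as
$r^{-3/2}$. The Julia-Zee dyons have no static counterpart. For a weak background, the monopole
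mass is raised by the non-analytic amount $\pi^2|\vec c\,|/2e^2$, whatever the Higgs
self-coupling.
\end{abstract}

\maketitle

\section{Introduction}

Field theories in which Lorentz and CPT symmetries are only approximate have been studied for
more than three decades \cite{CFJ,CK}. In the gauge sector, the best known modification is the
Carroll-Field-Jackiw term, which involves a constant four-vector $c^\mu$. For the group SO(3)
it reads
\be
\label{cs}
\Sigma_{CS}=-\frac14\int d^4x\,\epsilon^{\mu\nu\alpha\beta}c_\mu
\Big(G^a_{\nu\alpha}A^a_\beta-\frac e3\,\epsilon^{abc}A^a_\nu A^b_\alpha A^c_\beta\Big).
\ee
Tree-level unitarity and causality select a purely spacelike $c^\mu$ \cite{AK,BBBH,BH}.

In the paper \cite{BH}, Ba\^eta Scarpelli and Helay\"el-Neto added (\ref{cs}) to the gauge-Higgs
model and asked whether the 't Hooft-Polyakov monopole \cite{tHP} survives. They found that the
magnetic charge is still quantized and that the Bogomol'nyi bound still holds, and they inferred
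a monopole with the usual radial field at infinity. The construction of a solution in all of
space was left open. The difficulty is that spherical symmetry is lost, and that the magnetic
field acts as an electric charge density of long range.

To our knowledge, later work has not closed this gap. Dirac monopoles in the Abelian theory were
discussed in \cite{BFMH}, where the sources induced by a radial field were seen to give divergent
integrals. Static fields of ordinary sources have been computed by expanding in a spacelike
background \cite{CFS,BF}, but such expansions do not reach distances beyond $1/|\vec c\,|$. The
first-order equations of \cite{MFA} concern a $\theta$-term that depends on the Higgs field and
respects Lorentz symmetry. Even for $c^\mu=0$, the classical existence proofs for monopoles with
a Higgs potential use spherical symmetry \cite{TFS}; see \cite{CFL} for a recent account.

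In this work, we prove that the full nonlinear equations have a static solution of unit magnetic
charge for every purely spacelike $c^\mu$, and no static charged solution if $c^0\neq0$. We also
prove that the least energy of all magnetically charged initial data is attained by a static
solution. We then find that the radial asymptotics of \cite{BH} must be corrected, and we obtain
the true leading field of every static monopole. Finally, we determine the exact leading change
of the monopole mass.

Section II sets up the static equations and the analytic tools. Section III derives the
properties that any static monopole must have. The solutions are constructed in Section IV, and
their mass is computed in Section V. Section VI contains our concluding comments.

\section{The static sector of the Lorentz-breaking model}

The action is
\be
\Sigma=\int d^4x\Big\{-\frac14G^a_{\mu\nu}G^{\mu\nu a}+\frac12(D_\mu\varphi)^2
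-\frac\lambda4(\varphi^2-a^2)^2\Big\}+\Sigma_{CS},\qquad\lambda\ge0 .
\ee
We measure lengths in units of $1/ea$ and energies in units of $a/e$, which amounts to setting
$e=a=1$. Crosses between isovectors denote the vector product, so that $D_i=\partial_i+A_i\times$.
We write $B_i=\frac12\epsilon_{ijk}G_{jk}$, $s=|\varphi|$ and $V=\frac\lambda4(s^2-1)^2$. The
$z$-axis is taken along $\vec c$, the distance to it is $\rho$, and $\mu=|\vec c\,|$. The norm
of $L^p(\mathbb R^3)$ is $\|\cdot\|_p$, with no subscript if $p=2$.

Let $u=\pm A_0$ and $\kappa=\pm c^0$, the signs depending on the convention for
$\epsilon^{0123}$, and put $H_i=B_i+\mu\delta_{i3}u$. Time-independent fields obey
\begin{align}
-D^2u+\varphi\times(u\times\varphi)&=\mu B_3,\label{gauss}\\
\epsilon_{ijk}D_jH_k+\varphi\times D_i\varphi-u\times D_iu&=\kappa B_i,\label{ampere}\\
D^2\varphi+u\times(\varphi\times u)&=\lambda(s^2-1)\varphi,\label{higgs}
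\end{align}
where $D^2=D_iD_i$. For $\kappa=0$, their energy is $\E_0+\frac12Q(u)$ \cite{BH}, with
\be
\E_0=\int\Big(\frac12|B|^2+\frac12|D\varphi|^2+V\Big),\qquad
Q(u)=\|Du\|^2+\|u\times\varphi\|^2 .
\ee
A \emph{configuration} will be a pair $(A_i,\varphi)\in H^1_{\rm loc}$ with $\E_0<\infty$ and
$1-s\in L^6$. The last condition fixes the vacuum expectation value when $\lambda=0$. For any
$\kappa$, a \emph{static solution} will be a configuration and a field $u\in H^1_{\rm loc}$, with
$Q(u)<\infty$, that satisfy (\ref{gauss})-(\ref{higgs}). The magnetic charge is $4\pi n$, where
\be
\label{charge}
n=\frac1{4\pi}\int B_i\cdot D_i\varphi,\qquad\text{so that}\qquad \E_0\ge4\pi|n|
\ee
as in \cite{BPS}. A \emph{static monopole} is a static solution with $n\ne0$.

Besides interior elliptic estimates, we use three known facts.
\begin{itemize}
\item[(a)] If $D\xi\in L^2$, there is a constant $\omega\ge0$ with
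$\||\xi|-\omega\|_6\le C\|D\xi\|$. This follows from the Sobolev inequality and
$|\nabla|\xi||\le|D\xi|$.
\item[(b)] On a ball of radius $r_0$ in which $r_0\int|B|^2$ is below a universal constant, there
is a gauge with $\partial_iA_i=0$ and $\|A\|_{H^1}\le C(r_0)\|B\|$ \cite{U}.
\item[(c)] A sequence of $H^1_{\rm loc}$ gauge fields on $\mathbb R^3$ with $\|B\|$ bounded has a
subsequence that converges weakly in $H^1_{\rm loc}$ after $H^2_{\rm loc}$ gauge transformations
(\cite{U} and Theorem A$'$ of \cite{W}).
\end{itemize}

Let $\zeta_R(x)=\zeta(x/R)$, where $\zeta$ is a smooth radial cutoff equal to one near the
origin. Since $\|\nabla\zeta_R\|_3$ does not depend on $R$, the Bianchi identity $D_iB_i=0$,
tested with $\zeta_R\xi$, gives
\be
\label{bianchi}
\int B_i\cdot D_i\xi=0\qquad\text{if}\quad\xi\in L^6,\quad D\xi\in L^2 .
\ee
We also need the topological meaning of $n$ \cite{JT,G}. Let $\phi$ be a continuous isovector
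with $\phi-\varphi\in L^6$, $D\phi\in L^2$ and $|\phi|\ge\frac12$ outside a ball, and let
$\hat\phi=\phi/|\phi|$. By (\ref{bianchi}), $4\pi n=-\lim\int\partial_i\zeta_R\,\phi\cdot B_i$.
In this limit we may replace $\phi\cdot B_i$ by the 't Hooft field
\[
\hat\phi\cdot B_i-\tfrac12\epsilon_{ijk}\hat\phi\cdot(D_j\hat\phi\times D_k\hat\phi)
=\epsilon_{ijk}\big[\partial_j(\hat\phi\cdot A_k)
-\tfrac12\hat\phi\cdot(\partial_j\hat\phi\times\partial_k\hat\phi)\big],
\]
because $(1-|\phi|)B\in L^{3/2}$ and $|D\hat\phi|^2\in L^1$ outside the ball. Hence
\be
\label{degree}
n=-\deg\hat\phi\quad\text{on large spheres.}
\ee

Static solutions are automatically smooth. Cover space by balls of one small radius on which (b)
applies. By (a), the fields $Y=(A,\varphi,u)$ are bounded in $H^1$, uniformly over the balls.
Equations (\ref{gauss})-(\ref{higgs}) express $\Delta Y$ as a cubic polynomial in $Y$ plus terms
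of the form $\nabla Y$ and $Y\nabla Y$. This lies in $L^{3/2}$, so $Y\in W^{2,3/2}$ on a smaller
ball. It then lies in $L^q$ for all $q<3$, and further iteration bounds every derivative of $Y$.
The transition functions between these gauges are smooth, so there is a global smooth gauge.
Thus $B$, $\varphi$, $u$ and all their covariant derivatives are bounded. A Lipschitz function in
$L^2$ or $L^6$ vanishes at infinity, and therefore
\be
\label{limits}
|B|,\ |D\varphi|,\ |Du|,\ |u\times\varphi|\to0,\qquad s\to1,\qquad|u|\to\omega
\qquad(r\to\infty),
\ee
where $\omega$ is a constant and $|u|-\omega\in L^6$.

\section{On the asymptotic form of static monopoles}

Take any static solution. Outside a ball, define $\nu=\varphi/s$, denote by $\xi^\perp$ the part
of an isovector orthogonal to $\nu$, and put $w=u^\perp$. Let $m=\eta\nu$, where
$0\le\eta\le1$ is a smooth radial function that vanishes near the set $s\le\frac12$ and near the
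origin, and equals one for large $r$. The fields of the unbroken U(1) are $b_i=m\cdot B_i$ and
$v=m\cdot u$. Projecting the Bianchi identity, (\ref{ampere}) and (\ref{gauss}) on $m$, we obtain
the exact relations
\be
\label{abelian}
\nabla\cdot b=\sigma,\qquad\curl(b+\mu v\hat z)=\kappa b+j,\qquad-\Delta v-\mu b_3=\tau,
\ee
with
\[
\sigma=D_im\cdot B_i,\qquad j_i=\epsilon_{ijk}D_jm\cdot H_k+(m\times w)\cdot D_iu,\qquad
\tau=-2D_im\cdot D_iu-u\cdot D^2m .
\]
Equation (\ref{bianchi}) with $\xi=\varphi-m$ shows that $\int\sigma=4\pi n$.

The first question is which backgrounds allow $n\ne0$. Since $D_j\nu$ is orthogonal to $\nu$,
only $H^\perp_k=B_k^\perp+\mu\delta_{k3}w$ enters $j$ at large $r$, and so $j\in L^1$.
Integrating the second equation in (\ref{abelian}) against $\nabla\zeta_R$ and letting
$R\to\infty$ gives $\kappa n=0$. From now on, $\kappa=0$.

Next, the field equations imply the conservation law associated with translations along $z$,
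\be
\mu\,\partial_i(u\cdot B_i)=\partial_it_i,
\ee
\[
t_i=D_i\varphi\cdot D_3\varphi-D_iu\cdot D_3u-B_i\cdot B_3
+\tfrac12\delta_{i3}\big(|B|^2+|Du|^2+|u\times\varphi|^2-|D\varphi|^2-2V\big).
\]
As $t_i\in L^1$, integration against $\zeta_R$ yields $\mu\int B_i\cdot D_iu=0$. By
(\ref{limits}) and the connectedness of the exterior of a ball, $\nu\cdot u$ tends to a constant
$\omega'=\pm\omega$. At large $r$ we have $|u-\omega'\nu|\le||u|-\omega|+2|w|$, and
$w\in L^2\cap L^\infty$. Hence $u-\omega'\varphi\in L^6$, and (\ref{bianchi}) gives
$\int B_i\cdot D_iu=4\pi n\omega'$. We conclude that \emph{a static monopole requires $c^0=0$
and, if $\vec c\ne0$, its potential $A_0$ vanishes at infinity.} In particular, the Julia-Zee
dyons \cite{JZ}, which have $\omega\neq0$, have no static counterpart.

We now show that the massive fields decay exponentially whenever $\omega=0$, for any $\mu\ge0$.
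Let $W_i=\nu\times D_i\nu$, so that $|W|=|D\nu|$ and
\[
\epsilon_{ijk}D_jW_k=B_i^\perp+\epsilon_{ijk}D_j\nu\times D_k\nu,\qquad
D_iw=(D_iu)^\perp-(w\cdot D_i\nu)\nu-(\nu\cdot u)D_i\nu .
\]
Take a Lipschitz function $h\ge0$ with compact support at large $r$. Multiplying (\ref{ampere})
by $hW_i$ and (\ref{gauss}) by $hw$, and integrating by parts, we find
\begin{align*}
\int h\big(|B^\perp|^2+s^2|W|^2+\mu\,w\cdot B_3^\perp\big)
&=\int\big[hW_i\cdot(u\times D_iu)
-\epsilon_{ijk}H_i\cdot(hD_j\nu\times D_k\nu+\partial_jh\,W_k)\big],\\
\int h\big(|(Du)^\perp|^2+s^2|w|^2-\mu\,w\cdot B_3^\perp\big)
&=\int\big[h(w\cdot D_i\nu)(\nu\cdot D_iu)+h(\nu\cdot u)D_i\nu\cdot D_iu
-\partial_ih\,w\cdot D_iu\big].
\end{align*}
The indefinite terms on the left cancel in the sum. With
$X=|B^\perp|^2+|(Du)^\perp|^2+|W|^2+|w|^2$, it follows that
\be
\int hX\le C\int h\,(|B|+|u|+|Du|)X+C\int|\nabla h|X .
\ee
By (\ref{limits}), the first term on the right is absorbed by the left side if $h$ is supported
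far enough out. Since $X$ is integrable, we may let $h$ rise from $0$ at $r=R$ to $1$ at $r=R+1$
and remain constant afterwards. The tail $I(R)=\int_{r>R}X$ then satisfies
$I(R+1)\le C[I(R)-I(R+1)]$, so it decays exponentially. Interpolation with the uniform bounds of
Section II gives pointwise exponential decay of $D\nu$, $w$, $B^\perp$ and each of their
covariant derivatives. Thus $B_i=b_i\nu$ and $u=v\nu$ up to exponentially small terms, and
$\sigma$, $j$, $\tau$ are Schwartz functions.

We can therefore treat (\ref{abelian}) as a linear system with localized sources. Below, a hat
on a function denotes its Fourier transform. The current $j$ is divergence-free, so $j=\curl J$
for a Schwartz field $J$. Indeed, both $ik\times\hat j/k^2$ and
$i\int_0^1t\,(\curl_k\hat j)(tk)\,dt$ solve $ik\times\hat J=\hat j$. The second is smooth at
$k=0$, and a partition of unity joins them.

Since $b,\nabla v\in L^2$ and $v\in L^6$, the transforms of $b$ and $v$ are locally integrable
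functions. We may write $b=J-\nabla\psi-\mu v\hat z$ and solve the two remaining equations:
\be
\label{fourier}
\hat\psi=\frac{(k^2+\mu^2)\hat\sigma'+i\mu k_3\hat\tau'}{P},\qquad
\hat v=\frac{k^2\hat\tau'-i\mu k_3\hat\sigma'}{P},\qquad
\hat b_3=\hat J_3-\frac{ik_3k^2\hat\sigma'+\mu k_\perp^2\hat\tau'}{P}.
\ee
Here $P=k^4+\mu^2k_\perp^2$, $k_\perp^2=k_1^2+k_2^2$, $\sigma'=\sigma-\nabla\cdot J$ and
$\tau'=\tau+\mu J_3$. Note that $\hat\sigma'(0)=4\pi n$. For $\mu=0$ we recover the familiar
behavior
\be
\label{coulomb}
b=n\,\hat r/r^2+O(r^{-3}).
\ee

For $\mu>0$, the leading part of $P$ at small momenta is $P_0=k_3^4+\mu^2k_\perp^2$, which
reflects the soft photon known from Hall media \cite{LF,YBW}. Put
$\delta=|k_3|+k_\perp^{1/2}$ and $d=|z|+\sqrt{\rho/\mu}$. We say that a function, smooth for
$k\ne0$, has order $p$ if its derivatives of order $q$ in $k_3$ and $q'$ in $(k_1,k_2)$ are
$O(\delta^{p-q-2q'})$ at small $k$, for all $q,q'$. Then $1/P$ has order $-4$, and $1/P-1/P_0$
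has order $-2$. Consequently, $\hat\psi$, $\hat v$ and $\hat b_3$ equal
\[
4\pi n\,\mu^2/P_0,\qquad-4\pi in\,\mu k_3/P_0,\qquad-4\pi in\,k_3^3/P_0,
\]
up to terms of order $-3$, $-2$ and $0$, respectively.

To return to position space, decompose a function of order $p>-5$ smoothly into dyadic shells
$\delta\sim t$. A shell has volume $O(t^5)$. By integration by parts, it contributes at most
$C_Lt^{5+p}(1+td)^{-L}$ to the inverse transform, for every $L$. The sum over $t\le1$ is
$O(d^{-5-p})$. Large momenta give rapidly decreasing terms: the functions (\ref{fourier}) are of
Schwartz class there, and for the three homogeneous functions the same bound can be summed over
$t\ge1$. Applied to derivatives, this bound also shows that the inverse transforms of the
homogeneous functions are smooth for $x\ne0$.

We have shown that \emph{every static monopole with $\mu>0$ satisfies, as $r\to\infty$,}
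\be
\label{far}
b_{1,2}=-\partial_{1,2}\Psi+O(d^{-4}),\qquad
b_3=\frac{\partial_z^3\Psi}{\mu^2}+O(d^{-5}),\qquad
v=-\frac{\partial_z\Psi}{\mu}+O(d^{-3}),
\ee
\emph{where}
\be
\Psi(\rho,z)=4\pi n\int\frac{d^3k}{(2\pi)^3}\frac{\mu^2e^{ik\cdot x}}{P_0}
=\frac{2n}\pi\int_0^\infty dq\,\cos(qz)\,K_0(\rho q^2/\mu).
\ee

Two directions can be evaluated in closed form. In the plane $z=0$, the integral
$\int_0^\infty t^{-1/2}K_0(t)\,dt=2^{-3/2}\Gamma(\frac14)^2$ gives
\be
\label{plane}
b_\rho=\frac{n\,\Gamma(\frac14)^2}{4\sqrt2\,\pi}\,\frac{\sqrt\mu}{\rho^{3/2}}+O(\rho^{-2}).
\ee
As $\rho\to0$, $K_0(\rho q^2/\mu)+\ln\rho$ tends to $-2\ln|q|$ plus a constant, in the sense of
tempered distributions. Terms independent of $q$ contribute only at $z=0$. Hence
$\Psi(0,z)=2n/|z|$, and on the axis
\be
b_3=-\frac{12\,n\,{\rm sgn}\,z}{\mu^2z^4}+O(|z|^{-5}).
\ee
Far along the axis, the field of a positive pole thus points towards the pole.

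More generally, $\Psi(\rho,z)=|z|^{-1}\Psi(\rho/z^2,1)$, and $\Psi(\cdot,1)$ is smooth and even.
So $|B|=O(r^{-4})$ in every cone $|z|\ge\epsilon r$. Also, $|b|\le C|z|^{-3}$, and the area
element of a sphere is $2\pi r\,dz$. The flux through the part of a large sphere with
$|z|\ge t\sqrt{r/\mu}$ is therefore at most $C/t^2$, uniformly in $r$. The total flux is $4\pi n$,
as stated in \cite{BH}, but it is concentrated in an equatorial layer of vanishing angular
width.

\section{On the existence of the monopoles}

The static action is indefinite in $u$. We remove this variable by means of the Gauss law, as
has been done for Chern-Simons vortices \cite{CGSY}. For a configuration, define
\be
\label{reduced}
\E_\mu=\E_0+N_\mu,\qquad
N_\mu=\sup_\xi\Big\{\mu\int\xi\cdot B_3-\frac12Q(\xi)\Big\}\in[0,\infty].
\ee
The supremum is over $C_c^\infty$ isovectors. By density, it is the same over compactly supported
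$H^1$ isovectors, so it is gauge invariant.

This functional bounds the energy of arbitrary initial data. Such data consist of a
configuration and momenta $E_i,\Pi\in L^2$ with $D_iE_i+\varphi\times\Pi=\mu B_3$. Testing this
constraint with $\xi$ gives
\[
\mu\int\xi\cdot B_3=\int\big[\Pi\cdot(\xi\times\varphi)-E_i\cdot D_i\xi\big]
\le\tfrac12\big(\|E\|^2+\|\Pi\|^2+Q(\xi)\big),
\]
and hence
\be
\label{data}
\E_0+\tfrac12\|E\|^2+\tfrac12\|\Pi\|^2\ge\E_\mu .
\ee

It is not obvious that $\E_\mu$ is finite for any charged configuration. Suppose that $D\nu=0$
and $b=n\hat r/r^2$ outside a ball, with $\mu n\ne0$. Take $\xi=n\nu F(x/R)$, where $F\ge0$ is a
small bump function supported in $z>0$. The bracket in (\ref{reduced}) is then a positive
multiple of $R$, so the radial hedgehog has infinite energy.

We shall minimize $\E_\mu$ over a class $\K$, which may be either of the following:
\begin{itemize}
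\item[(i)] all configurations with $n\ne0$;
\item[(ii)] those which are also axially symmetric, that is, $\varphi(Sx)=S\varphi(x)$ and
$A_i(Sx)=S_{ij}\,SA_j(x)$ for all rotations $S$ about the third axis.
\end{itemize}
Let $M(\mu)=\inf_\K\E_\mu$. The main point is to prevent the charge from disappearing in a weak
limit. We combine a smoothing of the Higgs field, in the spirit of \cite{G}, with the
concentration-compactness idea of \cite{Lions}.

Consider any sequence $(A^l,\varphi^l)$ in $\K$ with $\E_0$ bounded. For each term, let $\xi$
minimize $\|D(\varphi+\xi)\|^2+\|\xi\|^2$, and put $\phi=\varphi+\xi$. Then
\[
D^2\phi=\xi,\qquad\|D\phi\|^2+\|\xi\|^2\le\|D\varphi\|^2,
\]
and $\|\xi\|_6$ and $\|1-|\phi|\|_6$ are bounded by (a). On a ball, in any gauge in which $A$ is
bounded in $H^1$, the equation $D^2\phi=\xi$ bounds $\Delta\phi$ in $L^{3/2}$. So $\phi$ is
bounded in $W^{2,3/2}$ in the interior. A second iteration bounds it in
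$W^{2,7/4}\subset C^{0,2/7}$. By (b), the functions $|\phi^l|$ are thus uniformly H\"older
continuous on $\mathbb R^3$.

Each point of $Z_l=\{|\phi^l|\le\frac12\}$ is then the center of a ball of fixed radius on which
$|\phi^l|\le\frac34$. By the $L^6$ bound, $Z_l$ can be covered by a bounded number of unit balls.
Along a subsequence, the distance between any two of their centers either stays bounded or
diverges. So $Z_l$ lies inside a fixed number of balls of fixed radius $R$ whose mutual distances
diverge. By (\ref{degree}), the degrees of $\hat\phi^l$ on their boundaries add up to
$-n_l\ne0$. We choose a ball with nonzero degree and translate its center to the origin.

Now apply (c). Along a subsequence, $(A^l,\varphi^l)$ converges weakly in $H^1_{\rm loc}$, and
hence strongly in $L^4_{\rm loc}$. The fields $B^l$ and $D\varphi^l$ converge weakly in $L^2$, so
the limit $(A,\varphi)$ is a configuration. We may also assume that $\phi^l$ converges locally
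uniformly to some $\phi$. This limit has $\phi-\varphi\in L^6$, $D\phi\in L^2$ and
$|\phi|\ge\frac12$ for $r\ge R$. Continuous gauge transformations on a ball preserve the degree
on its boundary, so $\hat\phi$ has nonzero degree at $r=R$. By (\ref{degree}), the limit has
$n\ne0$. Finally, each term of $\E_0$ is lower semicontinuous, and so is $N_\mu$, because the
bracket in (\ref{reduced}) converges for each fixed $\xi\in C_c^\infty$. In class (i), we have
proved that
\be
\label{lsc}
(A,\varphi)\in\K,\qquad\E_\mu(A,\varphi)\le\liminf\E_\mu(A^l,\varphi^l).
\ee

In class (ii), $\phi$ is axially symmetric by uniqueness. The degree of a smooth axially
symmetric map on a sphere is $-\frac12\int_0^\pi\partial_\theta\hat\phi^3\,d\theta$, where
$\theta$ is the polar angle, and mollification preserves the symmetry. Hence $|n|=1$ throughout
this class. The set $Z_l$ is a union of circles about the axis and is covered by a bounded number
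of unit balls. It therefore stays within a bounded distance of the axis, and translations along
$z$ suffice. To obtain (\ref{lsc}), it remains to choose gauge transformations that are
symmetric, meaning $\Lambda(Sx)=S\Lambda(x)S^{-1}$.

Let $\Omega_l$ be the transformations supplied by (c), and let $A'_l\rightharpoonup A'$ be the
transformed fields. We may assume that $\Omega_l(0)\to\Omega$. The map
$\gamma_l(S,x)=\Omega_l(Sx)S\,\Omega_l(x)^{-1}$ takes $A'_l$ to its pull-back $S^*A'_l$. In matrix
notation,
\[
d\gamma_l=\gamma_lA'_l-(S^*A'_l)\gamma_l .
\]
On a fixed ball about the origin, $\gamma_l$ is thus bounded in $H^2$, uniformly in $S$. If
$S_l\to S$, every limit point of $\gamma_l(S_l,\cdot)$ solves the limiting equation and equals
$\Omega S\Omega^{-1}$ at the origin. This determines it, since the difference of two solutions
has constant norm. Hence $\gamma_l$ converges uniformly in $(S,x)$.

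Fix a large $l_0$. For $l\ge l_0$, the average $T_l$ of $\gamma_{l_0}^{-1}\gamma_l$ over $S$ is
close to the identity and bounded in $H^2$. So is the orthogonal factor $O_l$ in its polar
decomposition. The matrix $\Omega_{l_0}^{-1}T_l\Omega_l$ is the average of
$S^{-1}(\Omega_{l_0}^{-1}\Omega_l)(Sx)S$, so it is symmetric in the above sense. Its orthogonal
factor $\Lambda_l=\Omega_{l_0}^{-1}O_l\Omega_l$ is then a symmetric gauge transformation, and it
makes $A^l$ bounded in $H^1$ on the ball. For $l<l_0$ we take the identity.

Let $\Lambda^L_l$ be such transformations on the balls of radii $L=2,3,\dots$. The quotients
$\Lambda^L_l(\Lambda^{L+1}_l)^{-1}$ are symmetric and bounded in $H^2$ for $r\le L$. Compose them
with a radial diffeomorphism from $r\le L+1$ onto $r\le L$ that is the identity for $r\le L-1$,
and multiply $\Lambda^{L+1}_l$ on the left by the result. This keeps the symmetry and the bounds,
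and makes $\Lambda_l^{L+1}=\Lambda_l^L$ for $r\le L-1$. Induction on $L$ gives symmetric
transformations on $\mathbb R^3$, and (\ref{lsc}) holds in class (ii) as well.

It follows that $M(\mu)$ is attained whenever it is finite. Let us check that a minimizer gives a
static solution. Since $N_\mu<\infty$, the functional $\xi\mapsto\mu\int\xi\cdot B_3$ is bounded
on the completion of $C_c^\infty$ in the norm $Q^{1/2}$. By (a), this Hilbert space lies in
$L^6$. The Riesz representative $u$ of the functional solves (\ref{gauss}), and
$N_\mu=\frac12Q(u)$.

A variation $(A+t\,\delta A,\varphi+t\,\delta\varphi)$ with
$\delta A,\delta\varphi\in C^\infty_c$ leaves $n$ unchanged. It turns $Q$ and the linear
functional into polynomials in $t$, whose coefficients are bounded on the same Hilbert space by
the $L^6$ estimate. So $N_\mu$ is differentiable at $t=0$, and its derivative is that of
$\mu\int u\cdot B_3-\frac12Q(u)$ at fixed $u$. The vanishing of the first variation of $\E_\mu$
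is then exactly (\ref{ampere}) and (\ref{higgs}). In class (ii), $u$ is symmetric by uniqueness,
so the first variation is invariant under the rotations $S$. Its value on any variation equals
its value on the rotational average, which is zero.

It remains to prove that $M(\mu)<\infty$. For $\mu=0$, take $\varphi=\hat r$ and
$A_i=(K-1)\,\hat r\times\partial_i\hat r$, with $K=1/(1+r^2)$. This configuration belongs to both
classes, has $V=0$, and gives
\be
\label{zero}
M(0)\le4\pi\int_0^\infty dr\Big[K'^2+\frac{(1-K^2)^2}{2r^2}+K^2\Big]
=4\pi\Big(\frac\pi8+\frac{13\pi}{64}+\frac\pi4\Big)<8\pi .
\ee
So there is a minimizer $(A,\varphi)$ for $\mu=0$, with $u=0$. By (\ref{charge}) it has $|n|=1$,
and we arrange $n=1$ by changing the sign of $\varphi$ if necessary. By Section III, $Dm$ decays
exponentially and (\ref{coulomb}) holds.

For $\mu>0$, we redistribute the Abelian flux of this solution. Given a real axially symmetric
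function $U$, let $U_\mu(x)=U(\mu x)$ and
\be
\label{af}
\alpha=\curl(U_\mu\hat z),\qquad f=-\mu^{-1}\Delta U_\mu .
\ee
Then
\be
\label{norm}
\|\curl\alpha\|^2+\|\nabla f\|^2=\mu\,\langle U,U\rangle,\qquad
\langle U,U'\rangle=\int\frac{d^3k}{(2\pi)^3}\,k^2(k^4+k_\perp^2)\,\overline{\hat U}\,\hat U' .
\ee
We choose
\be
\hat U_*=\frac{-4\pi i\,k_3}{k^2(k^4+k_\perp^2)},
\ee
and read (\ref{af}) in momentum space, where $\hat\alpha$ and $\hat f$ are locally integrable.
Using $\int_0^\infty dk/(k^2+\sin^2\theta)=\pi/(2\sin\theta)$, we obtain
\be
\label{pi2}
\langle U_*,U_*\rangle=\frac2\pi\int d\Omega\,\frac{\pi\cos^2\theta}{2\sin\theta}=\pi^2 .
\ee
The same radial integral gives $\|\hat\alpha\|_1\le C\mu$. So $\alpha$ vanishes at infinity and
$\|\alpha\|_\infty\le C\mu$. The choice of $U_*$ also ensures that
\be
\label{poisson}
-\Delta f=\mu\big[z/r^3-(\curl\alpha)_3\big].
\ee

Our trial configuration is $(A-\alpha m,\varphi)$. Since $m$ is parallel to $\varphi$, the
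covariant derivatives of $\varphi$ and $m$ are unchanged. The new magnetic field is
$B'=B-\beta$, where
\[
\beta_i=(\curl\alpha)_i\,m+\epsilon_{ijk}\alpha_kD_jm .
\]
If $\alpha$ were smooth and compactly supported, the charge would be unchanged, and
(\ref{ampere}) with $u=0$, tested with $\alpha m$, would give $\int B\cdot\beta=0$. Both
statements extend to our $\alpha$ by approximation in the norm $\|\nabla\alpha\|$, because
$Dm\in L^3$. The trial configuration thus lies in $\K$, and
\be
\label{upmag}
\E_0=M(0)+\tfrac12\|\beta\|^2\le M(0)+\tfrac12\big(\|\curl\alpha\|+C\mu\big)^2 .
\ee
By (\ref{poisson}), $\mu B'_3=-(\Delta f)\,m+\mu y$, where
$y=B_3-zm/r^3-\epsilon_{3jk}\alpha_kD_jm$. Equation (\ref{coulomb}) and the exponential decay
give $\|y\|_{6/5}\le C(1+\mu)$. Let $D'$ be the new covariant derivative. We integrate by parts,
use $\partial_i(\xi\cdot m)=D_i'\xi\cdot m+\xi\cdot D_im$ and apply (a), to get
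\[
\mu\int\xi\cdot B'_3\le\big(\|\nabla f\|+\varepsilon\big)\|D'\xi\|,\qquad
\varepsilon=C\big\||\nabla f|\,|Dm|\big\|_{6/5}+C\mu(1+\mu)<\infty .
\]
Therefore
\be
\label{upel}
N_\mu\le\tfrac12\big(\|\nabla f\|+\varepsilon\big)^2,
\ee
and $M(\mu)$ is finite in both classes.

Together with (\ref{data}), this establishes our main result. \emph{For $c^0=0$, any $\vec c$
and any $\lambda\ge0$, the field equations have a smooth, axially symmetric, static solution of
finite energy with $n=1$. They also have a smooth static solution that minimizes the energy
among all initial data with $n\ne0$, with no symmetry imposed.}

\section{On the monopole mass}

We now let $\mu\to0$ at fixed $\lambda$, in either class. The trial configuration already
provides an upper bound. By scaling, the $L^2$ norm of $\nabla f$ is $O(\sqrt\mu)$ on
$\mathbb R^3$ and $o(\sqrt\mu)$ on the ball $r\le\mu^{-1/2}$. Outside this ball, the $L^3$ norm
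of $Dm$ tends to zero. H\"older's inequality gives $\varepsilon=o(\sqrt\mu)$, and equations
(\ref{norm}), (\ref{pi2}), (\ref{upmag}) and (\ref{upel}) yield
\be
\label{upper}
M(\mu)\le M(0)+\tfrac12\pi^2\mu+o(\mu).
\ee
By (\ref{zero}), $M(\mu)<8\pi$ for small $\mu$. So the minimizer has $|n|=1$ in class (i) too,
and we take $n=1$.

For the lower bound, take minimizers $(A,\varphi)$ along any sequence $\mu\to0$. After
translations and gauge transformations, a subsequence has a weak limit in $\K$, by (\ref{lsc}).
This limit has $\E_0\ge M(0)$, whereas $\limsup\E_0(A,\varphi)\le M(0)$ by (\ref{upper}). The
norms $\|B\|$ and $\|D\varphi\|$ must therefore converge to those of the limit, and $B$ and
$D\varphi$ converge strongly in $L^2$.

Fix an axially symmetric $U\in C_c^\infty$ and define $\alpha$ and $f$ by (\ref{af}). The
configuration $(A+\alpha\varphi,\varphi)$ lies in $\K$. It has the same $D\varphi$, and its
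magnetic field is $B+\beta$, where now
$\beta_i=(\curl\alpha)_i\varphi+\epsilon_{ijk}\alpha_kD_j\varphi$. We compare it with $M(0)$, and
we use $\xi=f\varphi$ in (\ref{reduced}):
\[
M(0)\le\E_0(A,\varphi)+\int B\cdot\beta+\tfrac12\|\beta\|^2,\qquad
N_\mu(A,\varphi)\ge\mu\int f\,\varphi\cdot B_3-\tfrac12\|D(f\varphi)\|^2 .
\]
We add these inequalities and use $\curl\alpha-\mu f\hat z=\nabla\partial_zU_\mu$ and
$\partial_i(\varphi\cdot B_i)=B_i\cdot D_i\varphi$. The result is
\be
\label{lower}
M(\mu)-M(0)\ge\int(\partial_zU_\mu)\,B_i\cdot D_i\varphi
-\int\epsilon_{ijk}\alpha_k\,B_i\cdot D_j\varphi
-\tfrac12\|\beta\|^2-\tfrac12\|D(f\varphi)\|^2 .
\ee

The products $B_i\cdot D_j\varphi$ converge in $L^1$. The functions $\partial_zU_\mu/\mu$ and
$\alpha/\mu$ are uniformly bounded. They tend pointwise to $\partial_zU(0)$ and, by the axial
symmetry of $U$, to zero. The two integrals in (\ref{lower}) thus contribute
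$4\pi\mu\,\partial_zU(0)+o(\mu)$. Moreover, $\|1-s\|_6$ and $\|D\varphi\|$ are bounded, while
$\|\alpha\|_\infty$, $\|f\|_\infty$, $\|\curl\alpha\|_3$ and $\|\nabla f\|_3$ are $O(\mu)$. Hence
\[
\|\beta\|\le\|\curl\alpha\|+O(\mu),\qquad\|D(f\varphi)\|\le\|\nabla f\|+O(\mu).
\]
Since $4\pi\partial_zU(0)=\langle U_*,U\rangle$ and the sequence was arbitrary, we arrive at
\[
\liminf_{\mu\to0}\frac{M(\mu)-M(0)}\mu\ge\langle U_*,U\rangle-\tfrac12\langle U,U\rangle
=\tfrac12\pi^2-\tfrac12\langle U-U_*,U-U_*\rangle .
\]
The last term can be made as small as we like. To see this, cut $\hat U_*$ off smoothly at small
and large $|k|$, which gives a Schwartz function, and then multiply by $\zeta_R$ with $R$ large.

The two bounds agree. In the original units, \emph{for every $\lambda\ge0$ the lightest
magnetically charged state has unit charge when $\vec c$ is small, and its mass is}
\be
\label{mass}
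M=M_0+\frac{\pi^2}{2e^2}\,|\vec c\,|+o(|\vec c\,|)
=M_0+\frac{g^2}{32}\,|\vec c\,|+o(|\vec c\,|),\qquad g=\frac{4\pi}e,
\ee
\emph{where $M_0$ is the corresponding mass at $\vec c=0$.} The same expansion holds for the
least mass in the axially symmetric class. For $\lambda=0$, the Prasad-Sommerfield solution
\cite{BPS} gives $M_0=4\pi a/e$ in both classes.

\section{Concluding comments}

We have settled the existence problem posed in \cite{BH}. Since an observer boost removes the
time component of any spacelike vector, the answer can be stated invariantly: for $c^\mu\ne0$,
there is a frame with a static monopole if and only if $c^\mu$ is spacelike. The two obstructions
found in Section III have a natural reading. The term (\ref{cs}) is equivalent to a
$\theta$-angle proportional to $c\cdot x$, so the Witten charge \cite{Witten} of a monopole
depends on its position in space-time. If $c^0\ne0$ this charge changes in time, and if
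$\vec c\ne0$ a dyon feels a force along $\vec c$. This is the monopole-axion coupling of
\cite{FP}.

The background is a singular perturbation at large distances. However small $\vec c$ is, the
radial hedgehog has infinite energy, and the true field takes the form (\ref{far}). The leading
mass correction comes from distances of order $1/|\vec c\,|$. This explains why it is linear in
$|\vec c\,|$ rather than quadratic, and why it depends neither on $\lambda$ nor on $a$.

Our results are classical, and the solutions are obtained by minimization, not in closed form.
The stability we have shown is energetic. We have not proved uniqueness, nor that the minimizers
of the two classes coincide. For a strong background, the axially symmetric solution still has
unit charge, but the charge of the absolute minimizer is only known to be nonzero.

\end{document}
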